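\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{counter}[lemma]{Counter-example}

\newcommand{\nat}{\mathbb N}
\newcommand{\Bool}{\mathbb B}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\web}[1]{\lvert #1\rvert}
\newcommand{\fin}[1]{\mathfrak F(#1)}
\newcommand{\vect}[2]{#1\langle #2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pow}[1]{\mathfrak P(#1)}
\newcommand{\PFin}[1]{\mathfrak P_{\mathrm f}(#1)}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\arr}{\Rightarrow}
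\newcommand{\sarr}{\Rightarrow_{\mathrm s}}
\newcommand{\ocs}{{!_{\mathrm s}}}
\newcommand{\confl}{\mathrel{\#}}
\newcommand{\st}{;\ }
\newcommand{\Ct}{\mathrm{Ct}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Fin}{\underline{\mathrm{Fin}}}
\newcommand{\Rel}{\underline{\mathrm{Rel}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\nf}{nf}

\title{Finiteness spaces and the continuous functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the total functionals computed in finiteness spaces are exactly
the continuous functionals of Kleene and Kreisel. This holds at all finite
types, in the relational model and in the quantitative model over any
non-trivial commutative ring, and decidable finitary relations compute exactly
the computable functionals. Over the two-element field we obtain a model of
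classical linear logic whose intuitionistic types are the Kleene--Kreisel
spaces themselves. We extend the relational result to all separable metric
datatypes, and we show that bar recursion is finitary, whereas no PCF program
for the fan functional is.
\end{abstract}

\section{Introduction}

In the finiteness space semantics of \citet{ehrhard}, every sum that occurs in
the interpretation of a cut is finite. Programs can therefore be read as power
series with coefficients in an arbitrary ring. The price is the loss of general
recursion, since fixpoint operators are not finitary. \citet[Section~5.2]{tv}
accordingly ask which algorithms the model does accommodate. Answers have been
obtained one recursion scheme at a time: tail recursion \citep{ehrhard},
G\"odel's system $T$ \citep{vaux}, and iteration on lazy algebraic datatypes
\citep{tv}.

We give a complete answer for total functionals of finite type. Call an element
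of the type of natural numbers total if it is a numeral. Call a morphism total
if it sends equivalent total arguments to equivalent total results, and identify
total morphisms that agree on total arguments. For each semiring $R$ of
coefficients, this yields a hierarchy of sets $\Tot_R(\sigma)$. Our main result
is that
\[\Tot_R(\sigma)\cong\Ct(\sigma)\qquad\text{for every simple type }\sigma,\]
where $\Ct$ is the hierarchy of \emph{continuous functionals} of \citet{kleene}
and \citet{kreisel}, the standard setting for total computation at higher types.
Here $R$ is either the boolean semiring, which gives the finitary relational
model, or any non-trivial commutative ring. In the relational case the
correspondence is effective: a functional is computable if and only if it is
computed by a decidable finitary relation. Thus finiteness excludes no
computable total functional, however difficult its termination may be to prove.

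Behind the case of rings lies a stronger fact. Let the exponential modality be
built from finite sets, and take coefficients in the field $\Ftwo$. We show that
the power series between two finiteness spaces are then \emph{all} the
sequentially continuous functions. As a consequence, each space $\Ct(\sigma)$ is
itself the set of finitary subsets of a finiteness space, with no totality
condition and no quotient. Every continuous functional has a unique normal form,
and the Kleene--Kreisel function space decomposes as ${!A}\multimap B$ in a
model of classical linear logic.

The relational case needs another argument, because there is no subtraction and
hence no normal form. The difficulty is that a finitary relation must behave
finitely on all finitary arguments, including partial and non-deterministic
ones, on which a total algorithm has no reason to stop. We show that the
totality of a finitary argument is decided by a countable sequence of tests,
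each of which has finitely many outcomes. K\"onig's lemma then bounds any total
algorithm that accesses its argument through these tests. The same method
applies when the base types are arbitrary separable metric spaces, such as real
numbers or streams.

We finally consider programs. Spector's bar recursion turns out to be finitary
as it stands. In contrast, the fan functional is definable in PCF, and has a
decidable finitary realizer by our main result, but no PCF program computing it
is finitary.

\subsubsection*{Related and future work.}
The continuous functionals are known to arise as the total elements of Scott
domains \citep{ershov,berger}. The closest general results are the ubiquity
theorems of \citet{longley}, which obtain them from a large class of models with
general recursion, by running in the model the PCF algorithm of
\citet{normann00}. Finiteness spaces lack general recursion, and
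Counter-example~\ref{counter:fan} shows that no choice of PCF programs could
prove our theorem. Our Lemma~\ref{lemma:tests} adapts the classical density
theorem \citep{kleene,kreisel,berger}; the additional point is that the
approximations must be jointly finitary. Section~\ref{section:metric} borrows
the idea of admissibility from computable analysis \citep{schroeder}, and that
of countable separation from the theory of gaps \citep{todorcevic}.

Totality in finiteness spaces was studied by \citet{tasson}, for a different,
affine notion, with a completeness theorem at first order boolean types.
\citet{matsumoto} relates totality in coherence spaces to uniform continuity.
Finiteness structures on resource terms were used by \citet{ehrhard10} and
\citet{ptv} to study normalization. In finite dimension, the exponential over
$\Ftwo$ that we use is known \citep{hs,vz}, and it rests on the classical
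algebraic normal form of boolean functions. Finiteness spaces were associated
with certain locally compact spaces by \citet{bbddj}.

We do not treat coefficients in semirings such as $\nat$ or $\mathbb R_+$, and
we make no computability claim over rings. We also leave open the
characterization of the functionals that have a finitary PCF program.

\subsubsection*{Outline of the paper and main results.}
Section~\ref{section:prelim} recalls the two hierarchies to be compared. The
linear decomposition of the continuous functionals is
Theorem~\ref{theo:linear}, in Section~\ref{section:linear}. The main result is
proved for rings in Section~\ref{section:rings} (Theorem~\ref{theo:rings}) and
for relations in Section~\ref{section:relations}
(Theorem~\ref{theo:relations}). Section~\ref{section:metric} deals with metric
datatypes (Theorem~\ref{theo:metric}), and Section~\ref{section:programs} with
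programs.

\section{Finiteness spaces and continuous functionals}
\label{section:prelim}

\subsection{Notations}

If $a$ is a set, $\pow a$ is its powerset, $\PFin a$ is the set of its finite
subsets, and $a^!$ is the set of finite multisets of elements of $a$. We write
$\supp$ for the support of a multiset or of a vector. ``Almost all'' means all
but finitely many. Semirings and rings are commutative and satisfy $0\neq1$. The
boolean semiring, in which $1+1=1$, is $\Bool$. The characteristic vector of a
set $a$ is $1_a$.

\subsection{Finiteness spaces and power series}

We recall what we need from \citet{ehrhard} and \citet{tv}. For
$\mathfrak A\subseteq\pow A$, let $\mathfrak A^\bot$ be the set of those
subsets of $A$ that have a finite intersection with each member of
$\mathfrak A$. A \emph{finiteness space} $\cA$ consists of a set $\web\cA$, its
\emph{web}, and a set $\fin\cA=\fin\cA^{\bot\bot}$ of \emph{finitary} subsets of
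the web. All webs in this paper are countable. The members of $\fin\cA^\bot$ are
called \emph{antifinitary}; they are the finitary subsets of the dual space
$\cA^\bot$. Both collections contain the finite sets and are closed under
subsets and finite unions. Restricting both to a subset of the web gives a
finiteness space again.

The space $\cN$ has web $\nat$, and its finitary subsets are the finite ones.
The web of a product $\cA\with\cB$, or of a countable product, is the disjoint
union of the webs, and a subset is finitary when each of its components is. The
space $\cA\arr\cB=({!\cA}\otimes\cB^\bot)^\bot$ has web
$\web\cA^!\times\web\cB$. The descriptions of $!$ and $\otimes$ given by the
transport lemma \citep[Section~3.2]{tv} yield the following, which we use
constantly.

\begin{lemma}\label{lemma:arrow}
The antifinitary subsets of $\cA\arr\cB$ are the subsets of the sets
$a^!\times b'$, where $a\in\fin\cA$ and $b'\in\fin{\cB^\bot}$. Hence a subset
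is finitary iff it has a finite intersection with each such $a^!\times b'$.
\end{lemma}

For a semiring $R$, let $\vect R\cA$ be the set of vectors in $R^{\web\cA}$
with finitary support. Matrices with finitary support in
$\cA\multimap\cB=(\cA\otimes\cB^\bot)^\bot$ form a $*$-autonomous category
$\Fin_R$ with products. An element $f$ of $\vect R{\cA\arr\cB}$ is a
\emph{finitary power series}. It acts on $x\in\vect R\cA$ by
\[f(x)_\beta=\sum_{\mu\in\web\cA^!}f_{\mu,\beta}\prod_\alpha x_\alpha^{\mu(\alpha)},\]
where the sum has finitely many non-zero terms. Finitary power series compose by
substitution and form a cartesian closed category $\Fin_R^!$.

For $R=\Bool$ we identify vectors with their supports, so that
$\vect\Bool\cA=\fin\cA$ and
\[f(a)=\{\beta\st\exists\mu\in a^!,\ (\mu,\beta)\in f\}.\]
Then $\Fin^!_\Bool$ is the finitary relational model. Dropping the finiteness
conditions gives the relational model $\Rel^!$, which has least fixpoints and
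interprets PCF.

\subsection{Continuous functionals}

A \emph{limit space} is a set with a relation $\xi_n\to\xi$ between sequences
and points, subject to three conditions: constant sequences converge to their
value; if $\xi_n\to\xi$ then every subsequence converges to $\xi$; and if every
subsequence has a further subsequence converging to $\xi$, then $\xi_n\to\xi$.
We also require limits to be unique. A function is \emph{continuous} if it
preserves this relation. Limit spaces form a cartesian closed category. The
exponential $Y^X$ is the set of continuous functions, where $F_n\to F$ iff
$F_n(\xi_n)\to F(\xi)$ whenever $\xi_n\to\xi$.

Simple types are generated from $\iota$ by $\times$ and $\arr$. The space
$\Ct(\sigma)$ of \emph{continuous functionals} is the interpretation of $\sigma$
in limit spaces, with $\Ct(\iota)=\nat$ discrete. This agrees with the
definitions of Kleene and Kreisel \citep{scarpellini,hyland}.

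Call a type \emph{reduced} if it is generated from $\iota$ by products and by
$\sigma\mapsto(\sigma\arr\iota)$. Currying and the distributivity of arrows over
products make every type canonically isomorphic to a reduced one. Continuous
functionals have \emph{names} in $\nat^\nat$, their associates, and a functional
is \emph{computable} if it has a computable name. A number is named by any
sequence that starts with it, and a pair by an interleaving of names. At types
$\sigma\arr\iota$ we use only the following standard properties, which
determine names up to computable translation \citep{ln,schroeder}.
\begin{itemize}
\item[(K1)] Some oracle machine computes $F(\xi)$ from any names of
$F\in\Ct(\sigma\arr\iota)$ and $\xi\in\Ct(\sigma)$.
\item[(K2)] Let $F:\Ct(\sigma)\to\nat$ be any function. Suppose that a machine
with oracle $z\in\nat^\nat$ computes $F(\xi)$ from any name of any $\xi$. Then
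$F\in\Ct(\sigma\arr\iota)$, and a name of $F$ can be computed uniformly from $z$
and the machine.
\end{itemize}

\subsection{Total elements}

Let $\sem\sigma$ be the interpretation of $\sigma$ in $\Fin^!_R$, with
$\sem\iota=\cN$. We define a partial equivalence relation $\sim$ on
$\vect R{\sem\sigma}$, and a relation $\Vdash$ between $\vect R{\sem\sigma}$ and
$\Ct(\sigma)$:
\begin{itemize}
\item at type $\iota$, the only instances are $1_{\{n\}}\sim1_{\{n\}}$ and
$1_{\{n\}}\Vdash n$;
\item at product types, both relations are defined componentwise;
\item at arrow types, $f\sim g$ iff $x\sim y$ implies $f(x)\sim g(y)$, and
$f\Vdash F$ iff $x\Vdash\xi$ implies $f(x)\Vdash F(\xi)$.
\end{itemize}
We say $x$ is \emph{total} if $x\sim x$, and that $x$ \emph{realizes} $\xi$ if
$x\Vdash\xi$. The set of equivalence classes of total elements is
$\Tot_R(\sigma)$.

\begin{definition}
The \emph{collapse property} holds at $\sigma$ over $R$ if $\Vdash$ is a partial
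function onto $\Ct(\sigma)$, and $x\sim y$ holds exactly when $x$ and $y$
realize a common functional.
\end{definition}

When this holds at all types, $\Vdash$ induces bijections
$\Tot_R(\sigma)\cong\Ct(\sigma)$ which commute with application.

The choice of flat natural numbers is immaterial. In the lazy space $\cN_l$ of
\citet{tv}, the finitary subsets are the finite ones and the numeral $n$ is
$\{0^>,\dots,(n-1)^>,n\}$. There is a finitary linear map $\cN\multimap\cN_l$
sending each $n$ to this numeral, and another in the opposite direction which
erases the points $k^>$. Lifted to all types by composition, these maps induce
mutually inverse bijections between the two hierarchies.

\section{On the linear decomposition of continuous functionals}
\label{section:linear}

\subsection{Convergence}

We make $\vect R\cA$ a limit space by writing $x_n\to x$ if, for each
antifinitary $a'$, almost all $x_n$ agree with $x$ on $a'$. This is convergence
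in Ehrhard's linear topology. In particular $\fin\cA$ is a limit space, and
$a_n\to a$ iff $1_{a_n}\to1_a$.

\begin{lemma}\label{lemma:convergence}
We have $x_n\to x$ iff $\bigcup_n\supp x_n$ is finitary and, for each $\alpha$,
almost all $x_n$ agree with $x$ at $\alpha$. Moreover, application
$\vect R{\cA\arr\cB}\times\vect R\cA\to\vect R\cB$ is continuous.
\end{lemma}
\begin{proof}
Let $a=\supp x\cup\bigcup_n\supp x_n$, and let $a'$ be antifinitary. If
$x_n\to x$, the $x_n$ have finitely many restrictions to $a'$, each with finite
support, so $a\cap a'$ is finite. Thus $a$ is finitary. Singletons are
antifinitary, which gives the second condition. Conversely, under the two
conditions, agreement on $a'$ amounts to agreement on the finite set $a\cap a'$.

Now let also $f_n\to f$, and let $b'$ be antifinitary in $\cB$. Almost all $f_n$
agree with $f$ on $a^!\times b'$. On this set $f$ has finitely many non-zero
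coefficients. They involve finitely many variables, on which almost all $x_n$
agree with $x$. So almost all $f_n(x_n)$ agree with $f(x)$ on $b'$.
\end{proof}

\subsection{Interpolation}

Let $\ocs\cA$ be the restriction of $!\cA$ to $\PFin{\web\cA}$, that is, to
multisets without repetition. Let $\cA\sarr\cB=\ocs\cA\multimap\cB$. This is the
restriction of $\cA\arr\cB$ to $\PFin{\web\cA}\times\web\cB$, so its
antifinitary subsets are the subsets of the sets $\PFin a\times b'$, with $a$
finitary and $b'$ antifinitary.

\begin{lemma}[Interpolation]\label{lemma:interpolation}
Let $R$ be a ring. The map sending $f$ to the function $a\mapsto f(1_a)$ is an
isomorphism of limit spaces
\[\vect R{\cA\sarr\cB}\cong\vect R\cB^{\fin\cA}.\]
Its inverse sends $\varphi$ to the series with coefficients
\begin{equation}\label{eq:moebius}
f_{e,\beta}=\sum_{u\subseteq e}(-1)^{\lvert e\setminus u\rvert}\varphi(u)_\beta.
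\end{equation}
\end{lemma}
\begin{proof}
The map is well defined and continuous by Lemma~\ref{lemma:convergence}. For
finite $u$ we have $f(1_u)_\beta=\sum_{e\subseteq u}f_{e,\beta}$. By M\"obius
inversion, \eqref{eq:moebius} is thus equivalent to the condition that
$f(1_u)=\varphi(u)$ for all finite $u$. In particular the map is injective.

Let $\varphi$ be continuous and define $f$ by \eqref{eq:moebius}. Fix a finitary
$a$ and an antifinitary $b'$. With the product topology, $\pow a$ is compact and
metrizable, and by Lemma~\ref{lemma:convergence} its convergent sequences
converge in $\fin\cA$. So $u\mapsto\varphi(u)|_{b'}$ is a continuous map from
$\pow a$ to a discrete set. By compactness, it depends only on $u\cap a_0$ for
some finite $a_0\subseteq a$.

Consider $(e,\beta)\in\PFin a\times b'$ with $f_{e,\beta}\neq0$. Then
$e\subseteq a_0$, since for $\alpha\in e\setminus a_0$ the terms of
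\eqref{eq:moebius} would cancel in pairs $u$, $u\cup\{\alpha\}$. Moreover
$\beta$ belongs to the finite set $b'\cap\bigcup_{u\subseteq a_0}\supp\varphi(u)$.
Hence $f$ is finitary. The continuous functions $\varphi$ and $a\mapsto f(1_a)$
agree on finite sets. Every finitary set is a limit of finite sets, so they are
equal.

Finally let $\varphi_n\to\varphi$, and fix $a$ and $b'$ again. We claim that,
for almost all $n$, $\varphi_n(u)$ and $\varphi(u)$ agree on $b'$ for all
$u\subseteq a$. Otherwise compactness gives $n_0<n_1<\cdots$ and $u_k\to u$ such
that $\varphi_{n_k}(u_k)$ and $\varphi(u_k)$ differ on $b'$ for all $k$. This is
impossible, as both sequences converge to $\varphi(u)$. By \eqref{eq:moebius},
almost all the corresponding series $f_n$ agree with $f$ on $\PFin a\times b'$.
Thus $f_n\to f$.
\end{proof}

\subsection{The model over the two-element field}

As a limit space, $\vect\Ftwo\cB$ is $\fin\cB$, and its addition is symmetric
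difference. By Lemma~\ref{lemma:interpolation}, each continuous
$\varphi:\fin\cA\to\fin\cB$ therefore has a \emph{normal form}
\[\nf(\varphi)=\{(e,\beta)\st\text{the number of }u\subseteq e
\text{ with }\beta\in\varphi(u)\text{ is odd}\}\in\fin{\cA\sarr\cB}.\]
Define finiteness spaces $\sigma^\circ$ by $\iota^\circ=\cN$,
$(\sigma\times\tau)^\circ=\sigma^\circ\with\tau^\circ$ and
$(\sigma\arr\tau)^\circ=\sigma^\circ\sarr\tau^\circ$.

\begin{theorem}\label{theo:linear}
The category $\Fin_{\Ftwo}$ is a model of classical linear logic with
exponential $\ocs$. In this model:
\begin{itemize}
\item the linear morphisms from $\cA$ to $\cB$ are exactly the continuous group
homomorphisms $\fin\cA\to\fin\cB$;
\item the co-Kleisli morphisms are exactly the continuous functions
$\fin\cA\to\fin\cB$, and $\mathfrak F$ preserves finite products and function
spaces;
\item $\Ct(\sigma)\cong\fin{\sigma^\circ}$ as limit spaces, for all $\sigma$,
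compatibly with application.
\end{itemize}
\end{theorem}
\begin{proof}
Linear morphisms are the elements of $\vect\Ftwo{\cA\sarr\cB}$ whose non-zero
coefficients are at pairs $(e,\beta)$ with $e$ a singleton. They are continuous
and additive. Conversely, if $\varphi$ is continuous and additive, then
\eqref{eq:moebius} gives $0$ for $e=\emptyset$, and
$2^{\lvert e\rvert-1}\sum_{\alpha\in e}\varphi(\{\alpha\})_\beta$ otherwise.
This vanishes unless $e$ is a singleton.

Let $\underline{\mathrm C}$ be the category of finiteness spaces and continuous
functions $\fin\cA\to\fin\cB$. It has finite products, given by $\with$ and the
empty space $\top$. Let $\eta:\fin\cA\to\fin{\ocs\cA}$ be the continuous map
$a\mapsto\PFin a$. Lemma~\ref{lemma:interpolation} says that each continuous
function on $\fin\cA$ with values in $\fin\cB$ is the composite of $\eta$ and a
unique linear morphism. So $\ocs$ is left adjoint to the inclusion of
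$\Fin_{\Ftwo}$ in $\underline{\mathrm C}$.

We have $\ocs\top=\mathbf1$, and the evident bijection of webs is an isomorphism
$\ocs(\cA\with\cB)\cong\ocs\cA\otimes\ocs\cB$ sending $\eta(a,b)$ to
$\eta(a)\otimes\eta(b)$. Through these isomorphisms, the naturality and
coherence conditions for a strong symmetric monoidal functor become equations
between linear morphisms out of a space $\ocs\cC$. It suffices to check them on
the vectors $\eta(c)$, where they follow from the formula just given. The
adjunction is thus a linear-non-linear adjunction \citep{benton,mellies}. Since
$\Fin_{\Ftwo}$ is $*$-autonomous with products, we obtain a model of classical
linear logic, whose co-Kleisli category is $\underline{\mathrm C}$.

By Lemma~\ref{lemma:interpolation}, $\nf$ is an isomorphism
$\fin\cB^{\fin\cA}\cong\fin{\cA\sarr\cB}$. The space $\fin\cN$ is discrete,
because $\nat$ is antifinitary, and binary notation identifies it with $\nat$.
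The last item follows by induction on $\sigma$.
\end{proof}

In particular, $\fin{\cA^\bot}$ is the group of continuous characters
$\fin\cA\to\Ftwo$, so every $\Ct(\sigma)$ is a reflexive boolean group. We write
$\widehat\xi\in\fin{\sigma^\circ}$ for the image of $\xi\in\Ct(\sigma)$.

\begin{example}
The space $\fin{\mathbf1}$ has two points. Every subset of the web of
$\cN\sarr\mathbf1$ is finitary, and we obtain the Cantor space. Only finite
subsets are then finitary in $(\cN\sarr\mathbf1)\sarr\mathbf1$. This recovers
the fact that the continuous predicates on the Cantor space form a countable
discrete space.
\end{example}

\section{Totality in the quantitative model}
\label{section:rings}

We return to the usual multiset exponential, and fix a ring $R$. We shall
connect $\sem\sigma$ and $\sigma^\circ$ by finitary power series over $R$. The
main step is to show that the normal form, which is defined modulo $2$, can be
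computed by such a series whatever the characteristic of $R$.

\begin{lemma}\label{lemma:nf}
For all $\cA$ and $\cB$, there is a finitary power series $k$ from $\cA\arr\cB$
to $\cA\sarr\cB$ with the following property. If $g\in\vect R{\cA\arr\cB}$ and
$\varphi:\fin\cA\to\fin\cB$ satisfy $g(1_a)=1_{\varphi(a)}$ for all $a$, then
$k(g)=1_{\nf(\varphi)}$.
\end{lemma}
\begin{proof}
The function $(\mu,\beta)\mapsto(\supp\mu,\beta)$ defines a linear map from
$\cA\arr\cB$ to $\cA\sarr\cB$. It is finitary, because the inverse image of
$\PFin a\times b'$ is $a^!\times b'$, and it does not change the values
$g(1_a)$. So it suffices to construct $k$ on $\cA\sarr\cB$.

For each $(e,\beta)$, choose an integer polynomial in variables
$(t_v)_{v\subseteq e}$ which computes the exclusive or on arguments in
$\{0,1\}$. For $e=\emptyset$, choose $t_\emptyset$. Substitute
$\sum_{v'\subseteq v}g_{v',\beta}$ for $t_v$, to obtain a polynomial
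$P_{e,\beta}$ in the coordinates of $g$. For $u\subseteq e$, let $g^u$ be
obtained from $g$ by setting $g_{v,\beta}$ to $0$ whenever $v\not\subseteq u$.
We define
\[k(g)_{e,\beta}=\sum_{u\subseteq e}(-1)^{\lvert e\setminus u\rvert}P_{e,\beta}(g^u).\]

Suppose $g(1_a)=1_{\varphi(a)}$ for all $a$. Then $P_{e,\beta}(g^u)$ is the
parity of the number of $v\subseteq e$ such that $\beta\in\varphi(v\cap u)$.
This number is even when $u\neq e$. Only the term $u=e$ remains, and
$k(g)=1_{\nf(\varphi)}$.

It remains to show that $k$ is finitary. By inclusion--exclusion, the polynomial
$k(g)_{e,\beta}$ consists of those monomials
$g_{v_1,\beta}\cdots g_{v_l,\beta}$ of $P_{e,\beta}$ for which
$v_1\cup\dots\cup v_l=e$. None of them is constant, by our choice for
$e=\emptyset$. Fix $w\in\fin{\cA\sarr\cB}$, a finitary $a$ and an antifinitary
$b'$. Consider such a monomial with variables in $w$, where
$(e,\beta)\in\PFin a\times b'$. Its variables lie in the finite set
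$w\cap(\PFin a\times b')$, and the set of its variables determines $(e,\beta)$.
So finitely many pairs $(e,\beta)$ occur, and each contributes finitely many
monomials.
\end{proof}

\begin{theorem}\label{theo:rings}
Over every ring $R$, the collapse property holds at all types. Hence
$\Tot_R(\sigma)\cong\Ct(\sigma)$ for all $\sigma$.
\end{theorem}
\begin{proof}
By induction on $\sigma$, we prove the collapse property and construct finitary
power series $s_\sigma$ from $\sigma^\circ$ to $\sem\sigma$, and $r_\sigma$ in
the opposite direction, such that
\begin{equation}\label{eq:sr}
s_\sigma(1_{\widehat\xi})\Vdash\xi,\qquad\text{and}\qquad
x\Vdash\xi\ \text{ implies }\ r_\sigma(x)=1_{\widehat\xi}.
\end{equation}
These two conditions already imply that $\Vdash$ is a partial function onto
$\Ct(\sigma)$.

At type $\iota$, we obtain $s_\iota$ by applying Lemma~\ref{lemma:interpolation}
to the function $\widehat n\mapsto1_{\{n\}}$ on the discrete space $\fin\cN$. We
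let $r_\iota$ be the linear map sending $1_{\{n\}}$ to $1_{\widehat n}$, which
is finitary since each $\widehat n$ is finite. Products are treated
componentwise.

Consider $\sigma\arr\tau$. Application is continuous, so
Lemma~\ref{lemma:interpolation} gives a finitary series $\mathit{ev}$ such that
$\mathit{ev}(1_{\widehat F},1_{\widehat\xi})=1_{\widehat{F(\xi)}}$. In the
cartesian closed category $\Fin^!_R$, define
\[s_{\sigma\arr\tau}=\lambda y.\lambda x.\,s_\tau(\mathit{ev}(y,r_\sigma(x))),
\qquad
r_{\sigma\arr\tau}=\lambda f.\,k(r_\tau\circ f\circ s_\sigma).\]
If $x\Vdash\xi$, then
$s_{\sigma\arr\tau}(1_{\widehat F})(x)=s_\tau(1_{\widehat{F(\xi)}})\Vdash F(\xi)$.
If $f\Vdash F$, then $r_\tau\circ f\circ s_\sigma$ sends $1_{\widehat\xi}$ to
$1_{\widehat{F(\xi)}}$, and Lemma~\ref{lemma:nf} gives
$r_{\sigma\arr\tau}(f)=1_{\widehat F}$. This proves \eqref{eq:sr}.

Two realizers of the same functional are equivalent, by the induction
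hypothesis. Conversely, let $f\sim g$, and write
$x_\xi=s_\sigma(1_{\widehat\xi})$. Since $x_\xi\sim x_\xi$, the vectors
$f(x_\xi)$ and $g(x_\xi)$ realize a common element $F(\xi)$ of $\Ct(\tau)$. We
have $1_{\widehat{F(\xi)}}=r_\tau(f(s_\sigma(1_{\widehat\xi})))$, so $F$ is
continuous by Lemma~\ref{lemma:convergence}. If $x\Vdash\xi$ then
$x\sim x_\xi$, whence $f(x)\sim g(x_\xi)$ and $f(x_\xi)\sim g(x)$. Thus $f$ and
$g$ both realize $F$.
\end{proof}

\section{Totality in the finitary relational model}
\label{section:relations}

From now on $R=\Bool$. The relational denotation of a terminating program need
not be finitary, even at first order.

\begin{counter}
The recursive program
\[g\,x=\mathsf{if}\ x=0\ \mathsf{then}\
(\mathsf{if}\ x=0\ \mathsf{then}\ 0\ \mathsf{else}\ g\,x)\ \mathsf{else}\ 0\]
returns $0$ on every numeral. For each $l$, its denotation contains $(\mu,0)$,
where $\mu$ consists of $l+2$ copies of $0$ and $l$ copies of $1$. So it has
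infinitely many points in $\{0,1\}^!\times\nat$.
\end{counter}

\subsection{Tests and bars}

\begin{definition}
A \emph{tested space} is a finiteness space equipped with a sequence
$(M_i)_{i\in\nat}$ of antifinitary subsets, called \emph{tests}, and with a
collection of subsets of the web, called \emph{consistent}, such that a set is
consistent iff all its finite subsets are. A \emph{code} is a finitary
consistent set which meets every test.
\end{definition}

A \emph{run} is a finite or infinite sequence $\rho=(\alpha_0,\alpha_1,\dots)$,
with $\alpha_i\in M_i$, whose range $\ran\rho$ is consistent. We say that $\rho$
is \emph{in $a$} if $\ran\rho\subseteq a$. If $\rho$ is finite, $[\rho]$ is the
multiset of its entries. The range of an infinite run is a code as soon as it is
finitary, and there is an infinite run in every code.

A \emph{bar} is a set $S$ of finite runs which contains a prefix of every
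infinite run with finitary range. We write $\min S$ for the set of elements of
$S$ that have no proper prefix in $S$.

\begin{lemma}\label{lemma:bar}
Let $S$ be a bar and let $a$ be finitary. Only finitely many finite runs in $a$
have no proper prefix in $S$. In particular, finitely many elements of $\min S$
are in $a$. If $a$ is a code, there is at least one.
\end{lemma}
\begin{proof}
The runs in question form a tree, which is finitely branching because each
$a\cap M_i$ is finite. An infinite branch would be a run with finitary range and
no prefix in $S$. So the tree is finite, by K\"onig's lemma. For the last claim,
take an infinite run in $a$ and its shortest prefix in $S$.
\end{proof}

Notice that $a$ need not be consistent in the first claim. This is how
termination on total arguments will give finiteness on all arguments.

\subsection{Testing totality at all types}

The canonical isomorphisms with reduced types act by computable bijections of
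webs, and they preserve $\sim$ and $\Vdash$. So we consider only reduced types.
On the web of $\sem\sigma$ we define a \emph{result} $\res\alpha\in\nat$ and a
decidable symmetric \emph{conflict} relation $\confl$. A set is
\emph{consistent} when no two of its elements conflict.
\begin{itemize}
\item At type $\iota$, $\res m=m$, and $m\confl m'$ iff $m\neq m'$.
\item At product types, results are inherited, and two points conflict iff they
lie in the same component and conflict there.
\item At type $\sigma\arr\iota$, $\res(\mu,m)=m$, and
$(\mu,m)\confl(\mu',m')$ iff $m\neq m'$ and $\supp\mu\cup\supp\mu'$ is
consistent.
\end{itemize}

\begin{lemma}\label{lemma:tests}
For each reduced type $\sigma$, there are tests $M_i$ on $\sem\sigma$, and sets
$E(c,n)$ indexed by finite consistent sets $c$ and numbers $n$, such that both
families are uniformly decidable and:
\begin{enumerate}
\item[(a)] $\alpha\confl\alpha'$ iff $\res\alpha\neq\res\alpha'$ and some test
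contains both $\alpha$ and $\alpha'$;
\item[(b)] $d\sim d'$ iff $d$ and $d'$ are codes and $d\cup d'$ is consistent;
\item[(c)] $E(c,n)$ is a code which includes $c$;
\item[(d)] if a code $d$ is the union of an increasing sequence $(c_n)$ of
finite sets, then $E(c_n,n)\to d$.
\end{enumerate}
\end{lemma}
\begin{proof}
At type $\iota$, take $M_i=\nat$, $E(\{m\},n)=\{m\}$ and $E(\emptyset,n)=\{0\}$.
At product types, interleave the tests and define $E$ componentwise. Assume now
that $M_i$ and $E$ are given at $\sigma$. As tests at $\sigma\arr\iota$, we take
an effective enumeration of the antifinitary sets $E(c,n)^!\times\nat$. By (c)
at $\sigma$, two points $(\mu,m)$ and $(\mu',m')$ lie in a common test iff
$\supp\mu\cup\supp\mu'$ is consistent. This proves (a).

We claim that a finitary $f$ meets every test iff $f(d)\neq\emptyset$ for every
code $d$. The condition is sufficient by (c). Conversely, suppose $f$ meets
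every test. Write a code $d$ as an increasing union of finite sets $c_n$, and
choose $(\mu_n,m_n)\in f$ with $\supp\mu_n\subseteq E(c_n,n)$. By (d) and
Lemma~\ref{lemma:convergence}, the set $\bigcup_nE(c_n,n)$ is finitary. So the
$(\mu_n,m_n)$ take finitely many values, and some value $(\mu,m)$ occurs
infinitely often. By (d) again, $\supp\mu\subseteq d$, which proves the claim.

We prove (b). If $f\sim g$, then $f(d)=g(d)$ is a singleton for each code $d$,
so $f$ and $g$ meet every test. Suppose $(\mu,m),(\mu',m')\in f\cup g$ and
$\supp\mu\cup\supp\mu'$ is consistent. This set is included in a code, so
$m=m'$. Thus $f\cup g$ is consistent. Conversely, let $f$ and $g$ be codes with
consistent union, and let $d\sim d'$. Then $f(d)$ and $g(d')$ are non-empty.
Since $d\cup d'$ is consistent, any element of the one equals any element of the
other. Hence $f(d)\sim g(d')$.

We next define the sets $E'(c,n)$ at type $\sigma\arr\iota$. Let
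$c=\{(\mu_1,m_1),\dots,(\mu_p,m_p)\}$ be consistent. Let $N$ be the least
integer $\geq n$ such that any two conflicting points of $\bigcup_j\supp\mu_j$
lie in a common $M_i$ with $i<N$. By (a), $N$ exists and can be computed. Say
that $j$ is \emph{compatible} with a run $\rho=(\alpha_0,\dots,\alpha_{N-1})$ if
\[\res\alpha=\res\alpha_i\qquad\text{for all }i<N\text{ and all }
\alpha\in M_i\cap\supp\mu_j.\]
If $j$ and $j'$ are compatible with $\rho$, then $\supp\mu_j\cup\supp\mu_{j'}$
is consistent by the choice of $N$, so $m_j=m_{j'}$. Let $v(\rho)$ be this
common value, or $0$ if no index is compatible. It depends only on the results
of the entries of $\rho$. We set
\[E'(c,n)=c\cup\{([\rho],v(\rho))\st\rho\text{ is a run of length }N,
\text{ and }\supp\mu_j\not\subseteq\ran\rho\text{ for all }j\}.\]
This is uniformly decidable, since a multiset has finitely many orderings.

We prove (c). The set $E'(c,n)$ is finitary, because there are finitely many
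runs of length $N$ in any finitary set. There is such a run in every code $d$,
so $E'(c,n)(d)\neq\emptyset$, through either a point of $c$ or a new point. For
consistency we use (a) at $\sigma$. If $\ran\rho\cup\ran\rho'$ is consistent,
the entries of $\rho$ and $\rho'$ have the same results, so $v(\rho)=v(\rho')$.
If $\ran\rho\cup\supp\mu_j$ is consistent, then $j$ is compatible with $\rho$,
so $v(\rho)=m_j$.

Finally we prove (d). Let $f=\bigcup_nc_n$ be a code, and let $a$ be finitary in
$\sem\sigma$. By the claim above, the finite runs $\rho$ such that
$f(\ran\rho)\neq\emptyset$ form a bar. By Lemma~\ref{lemma:bar}, every
sufficiently long run $\rho$ in $a$ has a prefix in this bar. It thus satisfies
$\supp\mu\subseteq\ran\rho$ for some $(\mu,m)$ in the finite set
$f\cap(a^!\times\nat)$. For large $n$ this finite set is included in $c_n$, and
since $N\geq n$, no run in $a$ contributes a new point to $E'(c_n,n)$. Hence
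$E'(c_n,n)$ and $f$ agree on $a^!\times\nat$ for almost all $n$.
\end{proof}

\subsection{The functionals computed by finitary relations}

An \emph{enumeration} of a set is an infinite sequence whose range is that set.

\begin{theorem}\label{theo:relations}
Over $\Bool$, the collapse property holds at all types, so that
$\Tot_\Bool(\sigma)\cong\Ct(\sigma)$. Moreover, at each type, there are
algorithms which compute:
\begin{enumerate}
\item[(i)] a name of $\xi$, from any enumeration of any realizer of $\xi$;
\item[(ii)] the characteristic function of a realizer of $\xi$, from any name of
$\xi$.
\end{enumerate}
In particular, a continuous functional is computable iff it has a recursively
enumerable finitary realizer, iff it has a decidable one.
\end{theorem}
\begin{proof}
We proceed by induction on reduced types. The cases of $\iota$ and of products
are immediate. Assume the statement at $\sigma$. By Lemma~\ref{lemma:tests}(b),
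the realizers at $\sigma$ are exactly the codes.

Let $z$ be a name of $F\in\Ct(\sigma\arr\iota)$. By (i) at $\sigma$ and (K1),
there is a fixed machine which, with oracle $z$, computes $F(\xi)$ from any
enumeration of any realizer of $\xi$. Let $S$ be the set of finite runs $\rho$
such that this machine, given $\rho$ as the beginning of an enumeration, halts
without reading beyond $\rho$, in a number of steps bounded by the length of
$\rho$. Let $v(\rho)$ be its output. An infinite run with finitary range
enumerates a code, hence a realizer, and the machine halts on it. So $S$ is a
bar. We set
\[f=\{([\rho],v(\rho))\st\rho\in\min S\}.\]
This relation is decidable relative to $z$, uniformly, and it is finitary by
Lemma~\ref{lemma:bar}. Let $d\Vdash\xi$. By the same lemma,
$f(d)\neq\emptyset$. Every $\rho\in S$ which is in $d$ extends to an enumeration
of $d$, so $v(\rho)=F(\xi)$. Thus $f(d)=\{F(\xi)\}$ and $f\Vdash F$. This proves
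(ii), and shows that every functional has a realizer.

Now let $f$ be total. By the collapse property at $\sigma$, there is a unique
function $F:\Ct(\sigma)\to\nat$ such that $f(d)=\{F(\xi)\}$ whenever
$d\Vdash\xi$. Given an enumeration of $f$ and a name of $\xi$, we compute
$F(\xi)$ as follows. Use (ii) at $\sigma$ to obtain a realizer $d$ of $\xi$,
search for $(\mu,m)\in f$ with $\supp\mu\subseteq d$, and output $m$. By (K2),
$F$ is continuous and we can compute a name of it. Every realizer is total, so
this proves (i). Two total relations are equivalent iff they induce the same
function $F$, which gives the collapse property.
\end{proof}

\section{Metric datatypes}
\label{section:metric}

We now allow arbitrary separable metric spaces as base types, leaving
computability aside. The explicit tests of Lemma~\ref{lemma:tests} are replaced
by a countability argument. All limit spaces in this section are non-empty.

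\subsection{Countable separation}

A finiteness space is \emph{countably separated} if there is a countable family
of subsets of its web such that, whenever a finitary $a$ and an antifinitary
$a'$ are disjoint, some member of the family includes $a$ and is disjoint from
$a'$. Taking complements shows that the dual space is then countably separated.

\begin{lemma}\label{lemma:separated}
If $\cA$ and $\cB$ are countably separated, so are $\cA\with\cB$ and
$\cA\arr\cB$.
\end{lemma}
\begin{proof}
The case of products is clear. Take separating families for $\cA$ and $\cB^\bot$
which are closed under finite intersections. For $a\in\fin\cA$, intersecting the
members that include $a$ gives a decreasing sequence $(c_n)$ of members, all
including $a$, such that each antifinitary set disjoint from $a$ is disjoint
from some $c_n$. In particular $\bigcap_nc_n=a$. Moreover, if $u_n\subseteq c_n$
are finite sets, then $\bigcup_nu_n$ is finitary: for antifinitary $a'$, the set
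$a'\cap a$ is finite and $a'\setminus a$ misses almost all $u_n$.

Let $f\in\fin{\cA\arr\cB}$ be disjoint from an antifinitary set
$w\subseteq a^!\times b'$, and let $f_0$ be the finite set
$f\cap(a^!\times b')$. Take $(c_n)$ for $a$, and similarly $(c'_n)$ for $b'$.
Suppose that $f\setminus f_0$ contains a point $(\mu_n,\beta_n)$ of
$c_n^!\times c'_n$ for each $n$. Then $\bigcup_n\supp\mu_n$ is finitary and
$\{\beta_n\st n\in\nat\}$ is antifinitary, so some point occurs infinitely
often. It belongs to $a^!\times b'$, a contradiction. Hence, for some $n$, the
union of $f_0$ and the complement of $c_n^!\times c'_n$ includes $f$ and is
disjoint from $w$. There are countably many sets of this form.
\end{proof}

\subsection{Presentations}

\begin{definition}
A \emph{presentation} of a limit space $X$ consists of a countably separated
space $\cA$, a sequence of tests on $\cA$, and a set $X_\alpha\subseteq X$
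closed under limits for each $\alpha\in\web\cA$, subject to the following
condition. Write $X_c=\bigcap_{\alpha\in c}X_\alpha$, and call $d$ consistent if
$X_c\neq\emptyset$ for all finite $c\subseteq d$.
\begin{itemize}
\item[(P)] For each code $d$, there is $\xi\in X$ such that $\xi_n\to\xi$
whenever each $X_\alpha$ with $\alpha\in d$ contains almost all $\xi_n$.
\end{itemize}
\end{definition}

Such sequences exist by consistency. Since the $X_\alpha$ are closed and limits
are unique, it follows that $X_d=\{\xi\}$; we say that $d$ \emph{codes} $\xi$. A
finitary superset $d'$ of $d$ with $\xi\in X_{d'}$ codes $\xi$ as well. Two
presentations on $\cA$ and $\cB$ give a presentation of $X\times Y$ on
$\cA\with\cB$, with interleaved tests and with the sets $X_\alpha\times Y$ and
$X\times Y_\beta$. Its codes are the pairs of codes.

A finitary relation $f$ \emph{tracks} a function $F:X\to Y$ if it sends each
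code of each $\xi$ to a code of $F(\xi)$. If every point of $X$ has a code, this
implies
\begin{equation}\label{eq:track}
F(X_{\supp\mu})\subseteq Y_\beta\qquad\text{for all }(\mu,\beta)\in f,
\end{equation}
because $\supp\mu$ can be added to a code of any $\xi\in X_{\supp\mu}$. A
presentation of $Y$ is \emph{universal} if every continuous function from a
presented space to $Y$ is tracked. By pairing, products of universal
presentations are universal.

\begin{lemma}\label{lemma:metric}
Every separable metric space $X$ has a universal presentation in which each
point $\xi$ has a code $d$ such that all $X_\alpha$ with $\alpha\in d$ are
neighbourhoods of $\xi$.
\end{lemma}
\begin{proof}
By paracompactness and separability, choose for each $n$ a countable, locally
finite family $\mathfrak U_n$ of non-empty closed sets of diameter at most
$2^{-n}$, whose interiors cover $X$. The web consists of the pairs $(n,U)$ with
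$U\in\mathfrak U_n$. We call $n$ the \emph{level} of this pair, and set
$X_{(n,U)}=U$. The test $M_n$ is the set of points of level $n$. Call a subset
$a'$ of the web locally finite if the family $(X_\alpha)_{\alpha\in a'}$ is. A
set is finitary if it has a finite intersection with every locally finite set.

Say that a sequence $(\alpha_k)$ \emph{tends to} $\xi$ if its levels tend to
infinity and the distance from $\xi$ to $X_{\alpha_k}$ tends to $0$. As each
level is locally finite, a set fails to be locally finite iff it contains a
sequence which tends to some point. The range of such a sequence is therefore
finitary, and the antifinitary sets are exactly the locally finite ones. If each
$U_n\in\mathfrak U_n$ is a neighbourhood of $\xi$, the pairs $(n,U_n)$ form a
code as in the statement.

To prove (P), let $d$ be a code. It is infinite and finitary, so it contains a
sequence $(\alpha_k)$ tending to some $\xi$. For $\alpha\in d$, the closed set
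$X_\alpha$ meets every $X_{\alpha_k}$, so it contains $\xi$. Since $d$ has
points of every level, (P) follows.

To prove countable separation, fix a countable base of $X$. Let $a$ be finitary
and disjoint from a locally finite $a'$. The basic open sets that meet
$X_\alpha$ for only finitely many $\alpha\in a'$ cover $X$; enumerate them as
$V_0,V_1,\dots$, and let $c_k$ be the set of $\alpha$ such that $X_\alpha$ meets
$V_0\cup\dots\cup V_k$. Each $c_k\cap a'$ is finite. Some $a\setminus c_k$ is
finite too, since distinct points $\alpha_k\in a\setminus c_k$ would form an
infinite locally finite subset of $a$. So a finite modification of $c_k$
separates $a$ from $a'$, and there are countably many sets of this form.

Finally, let $Z$ be presented and let $F:Z\to X$ be continuous. Let $S_n$ be the
set of finite runs $\rho$ of length at least $n$ such that $F(Z_{\ran\rho})$ is
included in some member of $\mathfrak U_n$, and choose such a member
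$U_n(\rho)$. Consider an infinite run whose range codes $\zeta$, and let
$U\in\mathfrak U_n$ be a neighbourhood of $F(\zeta)$. Then
$F(Z_{\ran\rho})\subseteq U$ for all long enough prefixes $\rho$: otherwise (P)
would give $\zeta_l\to\zeta$ with $F(\zeta_l)\notin U$. So $S_n$ is a bar. Set
\[f=\{([\rho],(n,U_n(\rho)))\st n\in\nat,\ \rho\in\min S_n\}.\]

Suppose $f\cap(a^!\times a')$ is infinite, with $a$ finitary and $a'$ locally
finite. By Lemma~\ref{lemma:bar}, each level contributes finitely many points.
So there are $n_0<n_1<\cdots$ and runs $\rho_k\in S_{n_k}$ in $a$ such that
$(n_k,U_{n_k}(\rho_k))\in a'$. As $a$ meets each test in a finite set, we may
pass to a subsequence and assume that $\rho_k$ begins with the first $k$ entries
of a fixed infinite run in $a$. The range of that run codes some $\zeta$. Choose
$\zeta_k\in Z_{\ran\rho_k}$. By (P) we have $\zeta_k\to\zeta$, so the pairs
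$(n_k,U_{n_k}(\rho_k))$ tend to $F(\zeta)$, a contradiction. Hence $f$ is
finitary.

If $d$ codes $\zeta$, then $f(d)$ is finitary, it meets every level by
Lemma~\ref{lemma:bar}, and $F(\zeta)\in X_{f(d)}$. Thus $f$ tracks $F$.
\end{proof}

Considering maps from the one-point space, we deduce that every point has a code
in any universal presentation.

\begin{lemma}\label{lemma:exponential}
Let $X$ and $Y$ have universal presentations on $\cA$ and $\cB$. Then every
tracked function $X\to Y$ is continuous, and $Y^X$ has a universal presentation
on $\cA\arr\cB$ in which the codes of $F$ are the relations that track $F$.
\end{lemma}
\begin{proof}
Let $\xi_n\to\xi$ in $X$. This defines a continuous map from the metric space
$\nat\cup\{\infty\}$ to $X$. Apply a relation tracking it to the code of
$\infty$ given by Lemma~\ref{lemma:metric}. By \eqref{eq:track}, we obtain a
code $d$ of $\xi$ such that each $X_\alpha$ with $\alpha\in d$ contains almost
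all $\xi_n$.

Let $f$ track a function $F$. Let $(G_n)$ be functions such that, for each
$(\mu,\beta)\in f$, we have $G_n(X_{\supp\mu})\subseteq Y_\beta$ for almost all
$n$. With $d$ as above, each $Y_\beta$ with $\beta\in f(d)$ contains almost all
$G_n(\xi_n)$. So, by (P) for $Y$,
\begin{equation}\label{eq:limit}
G_n(\xi_n)\to F(\xi).
\end{equation}
By \eqref{eq:track} we may take $G_n=F$, which shows that $F$ is continuous.

Write $W=Y^X$, and let $W_{(\mu,\beta)}$ be the closed set of those $G\in W$
such that $G(X_{\supp\mu})\subseteq Y_\beta$. Let $\mathfrak M$ be the family of
antifinitary sets $d^!\times M$, where $d$ is a code of $\cA$ and $M$ is a test
of $\cB$. Lemma~\ref{lemma:separated} gives a countable separating family for
$\cA\arr\cB$. For each of its members choose, if possible, an element of
$\mathfrak M$ disjoint from it, and take the chosen sets as tests. A finitary
set which misses some element of $\mathfrak M$ then misses a test.

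If $f$ tracks $F$, then $f$ meets every test, and $F\in W_f$ by
\eqref{eq:track}. So $f$ is a code. Conversely, let $f$ be a code and let $d$
code $\xi$. The finitary set $f(d)$ meets every test of $\cB$. Each of its
finite subsets is included in $c(d)$ for some finite $c\subseteq f$, and any
$G\in W_c$ satisfies $G(\xi)\in Y_{c(d)}$. So $f(d)$ is a code. If $d'$ also
codes $\xi$, then $f(d)$ and $f(d')$ are included in the code $f(d\cup d')$, so
they code the same point. Thus $f$ tracks a function, and \eqref{eq:limit} gives
(P) for $W$.

For universality, uncurry a continuous map $Z\to Y^X$, track the resulting map
$Z\times X\to Y$, and curry the relation so obtained.
\end{proof}

We can now sum up this section. Let atomic types denote non-empty separable
metric spaces, and let $\Ct(\sigma)$ be the resulting interpretation of simple
types in limit spaces. Interpret each atomic type by the finiteness space of
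Lemma~\ref{lemma:metric}, where $d\sim d'$ means that $d$ and $d'$ code the same
point, and extend $\sim$ to all types as before.

\begin{theorem}\label{theo:metric}
For every simple type $\sigma$ over separable metric base types,
$\Tot_\Bool(\sigma)\cong\Ct(\sigma)$, compatibly with application.
\end{theorem}
\begin{proof}
By induction, $\Ct(\sigma)$ has a universal presentation on $\sem\sigma$, and
$d\sim d'$ iff $d$ and $d'$ code the same point. Indeed, at arrow types the
induction hypothesis shows that $f\sim g$ iff $f$ and $g$ track the same
function, and Lemma~\ref{lemma:exponential} applies. Every point has a code,
which gives the bijection.
\end{proof}

\begin{example}
With base type $\mathbb R$, total finitary relations compute exactly the
continuous functionals over the reals. For instance, integration over $[0,1]$ is
computed by a finitary relation of type
$(\mathbb R\arr\mathbb R)\arr\mathbb R$.
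\end{example}

\section{Finitary programs}
\label{section:programs}

Theorem~\ref{theo:relations} constructs a finitary realizer from an algorithm.
We close with two results on the different question of whether the denotation of
a given recursive program is already finitary.

\subsection{Bar recursion}

The bar recursion of \citet{spector} extends system $T$ to a functional
interpretation of classical analysis. Let $\cP$, $\cA$ and $\cB$ be finiteness
spaces, where $\cP$ is a space of parameters. Write $\cA^n$ and $\cA^\omega$ for
powers with respect to $\with$. Fix $o\in\fin\cA$ and finitary relations
\[Y:\cP\with\cA^\omega\arr\cN,\qquad G_n:\cP\with\cA^n\arr\cB,\qquad
H_n:\cP\with\cA^n\with(\cA\arr\cB)\arr\cB.\]
Spector's equations, written in the internal language of $\Rel^!$, are
\[B_n(p,s)=\mathsf{if}\ Y(p,s\cdot o^\omega)<n\ \mathsf{then}\ G_n(p,s)\
\mathsf{else}\ H_n(p,s,\lambda x.\,B_{n+1}(p,s\cdot x)).\]
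Here the dot denotes concatenation, and the conditional is the finitary relation
which reads one number and then one point of the selected branch. These
equations have a least solution in $\Rel^!$.

\begin{theorem}\label{theo:barrec}
In every solution of Spector's equations, all the $B_n$ are finitary.
\end{theorem}
\begin{proof}
We use bar induction, as in the classical models of bar recursion
\citep{scarpellini,bezem}. To restrict an argument of a relation to a finitary
set $a$ is to compose with the finitary inclusion of the space $(a,\pow a)$. By
Lemma~\ref{lemma:arrow}, a relation is finitary iff all its restrictions in any
one given argument are.

Fix $u\in\fin\cP$. Call a sequence $(a_0,\dots,a_{n-1})$ of finitary subsets of
$\cA$ \emph{good} if the restriction of $B_n$ to $u,a_0,\dots,a_{n-1}$ is
finitary. It suffices to show that all sequences are good. Suppose that all
one-step extensions of a sequence are good. Then the corresponding restriction
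of $\lambda x.\,B_{n+1}(p,s\cdot x)$ is finitary. The restricted right-hand side
of the equation is thus a composite of finitary relations, and the sequence
itself is good.

If some sequence is not good, dependent choice therefore gives an infinite
sequence $(a_i)$ with arbitrarily long prefixes that are not good. The family
$(a_i\cup o)_{i\in\nat}$ is finitary in $\cA^\omega$, so
$Y(u,(a_i\cup o)_i)$ is a finite set. Let $n$ exceed all its elements. After
restriction to $u,a_0,\dots,a_{n-1}$, the second branch of the conditional
contributes no point, and it can be replaced by $\emptyset$. So all long enough
prefixes are good, a contradiction.
\end{proof}

Taking for $\cP$ the product of the types of the parameters of bar recursion,
and for $Y$, $G_n$ and $H_n$ the evaluation maps, we find that the bar recursor
itself is finitary at all types.

\subsection{The fan functional}

The \emph{fan functional} has type $((\iota\arr\iota)\arr\iota)\arr\iota$. It
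sends $F$ to the least $m$ such that, on binary sequences, $F$ depends only on
the first $m$ entries. It is computable, and it is definable in PCF by a result
of Gandy and Berger \citep[see][]{ln}. By Theorem~\ref{theo:relations}, it has a
decidable finitary realizer. The following argument, a relational form of the
majorizability method of \citet{howard}, shows that no such realizer comes from
PCF.

\begin{counter}\label{counter:fan}
Let $t_n=\lambda x.\,\mathsf{if}\ x(n)=0\ \mathsf{then}\ 0\ \mathsf{else}\ 1$.
Let $t$ be a closed PCF term such that $t\,t_n$ evaluates to $n+1$ for all $n$,
as any program for the fan functional must. We show that its denotation
$\sem t$ in $\Rel^!$ is not finitary.

Define a logical relation $\leq$ on arbitrary subsets of the webs. At $\iota$ it
is inclusion, and $f\leq g$ iff $a\leq b$ implies $f(a)\leq g(b)$. The first
order constants are monotonic, so each is related to itself. By induction on
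types, $\emptyset\leq\emptyset$, and $\leq$ is closed under unions of increasing
sequences of related pairs. The least fixpoint of $f$ is
$\bigcup_nf^n(\emptyset)$, so fixpoint operators are related to themselves too.
The fundamental lemma of logical relations then gives $\sem t\leq\sem t$.

Let $g=\{([\,],0),([\,],1)\}$, the non-deterministic constant function of type
$(\iota\arr\iota)\arr\iota$. We have $\sem{t_n}\leq g$, hence
$n+1\in\sem t(\sem{t_n})\subseteq\sem t(g)$ for all $n$. Thus $\sem t$ sends the
finite set $g$ to an infinite subset of $\nat$.
\end{counter}

Finitary relations therefore compute strictly more computable functionals than
finitary PCF programs do. The realizers of Theorem~\ref{theo:relations} escape
this argument because their tests observe which resources an argument consumes,
in addition to the value it returns.

\end{document}
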